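\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\title{The convergence radius of the SUSYQM series and of the eigenvalue series for the spheroidal wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supersymmetric quantum mechanics (SUSYQM) gives the super-potential of the spheroidal equation as a series in the parameter $\alpha$, with every term in closed form. We prove that this series has the same radius of convergence as the series of the ground eigenvalue, and we bound its remainder explicitly. We also determine the size of the radius $\rho_{mn}$ for every eigenvalue. With $l=m+n$, the difference $\rho_{mn}-(m^2-\frac14)$ lies between two absolute positive multiples of $(n+1)^{2/3}(l+1)^{4/3}$, and $\rho_{mn}\ge(l+\frac12)^2/\sqrt2$. The classical lower bound is only linear in $l$. In particular, the radius of the super-potential series is finite and equals $m^2+O(m^{4/3})$ for large $m$.\\
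\textbf{PACS: 02.30.Gp; 02.30.Mv; 11.30.Pb}
\end{abstract}

\section*{Introduction}

Spheroidal wave functions are basic tools in scattering theory, signal analysis and the perturbation theory of rotating black holes \cite{flammer,MS,berti}. They solve
\begin{equation}
\left[\frac{d}{dx}(1-x^2)\frac{d}{dx}+E+\alpha x^2-\frac{m^2}{1-x^2}\right]\Theta=0,\qquad -1<x<1,\label{sph}
\end{equation}
where $m\ge0$ is an integer and $\Theta$ is bounded. For real $\alpha$ we write $E_0<E_1<\dots$ for the eigenvalues and $\Theta_0,\Theta_1,\dots$ for the eigenfunctions. At $\alpha=0$ they are $E_n=l(l+1)$ and $\Theta_n=P_l^m$, with $l=m+n$. Each eigenvalue has a Taylor series
\begin{equation}
E_n(\alpha)=l(l+1)+\sum_{q\ge1}E_{nq}\alpha^q ,\label{Eseries}
\end{equation}
whose radius of convergence we call $\rho_{mn}$.

Tian and Zhong \cite{TZ} expanded the super-potential $W$ of the ground state in powers of $\alpha$ and found the first two corrections in closed form. The form of all higher terms was obtained afterwards \cite{T1,T2}. These calculations are formal. From the size of the first two terms it was guessed in \cite{TZ} that the terms keep decreasing, and that $W$ might be an entire function of $\alpha$.

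We briefly review what is known about convergence. The eigenvalues have algebraic branch points at complex $\alpha$, and for low $m,n$ these points and the radii have been computed numerically \cite{MS,MSW,barrowes}. The best lower bound known to us for all $m,n$ is the classical one, given by the distance to the next level of the same parity \cite{MS,kato}:
\begin{equation}
\rho_{mn}\ge4l+6\quad(n=0,1),\qquad \rho_{mn}\ge4l-2\quad(n\ge2).\label{classical}
\end{equation}
For the Mathieu equation, Meixner and Sch\"afke proved a quadratic upper bound and conjectured quadratic growth. Volkmer \cite{volkmer} proved their conjecture, in the setting of regular Sturm--Liouville problems with an analytic perturbation. See \cite{ADM} for this history and for related tri-diagonal matrices. Those results concern high levels of one fixed operator. Equation (\ref{sph}) has singular end points and a second large parameter $m$, and the super-potential belongs to the lowest level.

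In this paper $\rho_{mn}$ is estimated from both sides, uniformly in $m$ and $n$, and the convergence question of \cite{TZ} is answered. Several older ideas are used. Labelling a complex eigenvalue by the number of zeros of its eigenfunction in a region is the method of Loeffel and Martin for the quartic oscillator \cite{LMSW}. The integral identities that exclude zeros are Hille's Green transform \cite{hille}. Removing the nodes before taking the logarithmic derivative comes from logarithmic perturbation theory \cite{AA}, and the relation between the nodes is that of Stieltjes. The upper bound uses Rogosinski's representation of typically real functions \cite{rog}.

\section*{The convergence radii of the eigenvalues and of the super-potential}

Put $x=\cos\theta$ and $\Psi=\Theta_0\sin^{1/2}\theta$. The super-potential $W=-\Psi'/\Psi$ satisfies the Riccati equation
\[
W^2-W'=-\frac14-\alpha\cos^2\theta+\frac{m^2-\frac14}{\sin^2\theta}-E_0 .
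\]
Its expansion is
\begin{equation}
W=W_0+\sum_{q\ge1}W_q(\theta)\alpha^q,\qquad W_0=-\left(m+\tfrac12\right)\cot\theta.\label{Wseries}
\end{equation}
The requirement that $W_q$ be bounded fixes $W_q$ and $E_{0q}$ order by order. The terms found in \cite{TZ}, where our $E_{0q}$ is written $2E_{0q}$, are
\begin{align}
E_{01}&=-\frac1{2m+3},& W_1&=\frac{\sin\theta\cos\theta}{2m+3},\label{first}\\
E_{02}&=-\frac{2m+2}{(2m+3)^3(2m+5)},& W_2&=\frac{[(2m+3)\sin^2\theta-1]\sin\theta\cos\theta}{(2m+3)^3(2m+5)}.\label{second}
\end{align}
Instead of estimating the higher terms one by one, we follow the complex zeros of the exact eigenfunction as $\alpha$ moves. This gives three results, whose proofs are in the appendices.

\medskip
\noindent\textbf{Result 1.} \emph{There are absolute constants $c,C>0$ such that, for all $m,n\ge0$ and $l=m+n$,}
\begin{equation}
c\,(n+1)^{2/3}(l+1)^{4/3}\ \le\ \rho_{mn}-\left(m^2-\tfrac14\right)\ \le\ C\,(n+1)^{2/3}(l+1)^{4/3}.\label{main}
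\end{equation}
\emph{Moreover,}
\begin{equation}
\rho_{mn}\ge\frac{(l+\frac12)^2}{\sqrt2}.\label{quad}
\end{equation}

Appendix 2 proves (\ref{quad}), and appendices 3 and 4 prove the two halves of (\ref{main}). Thus $\rho_{mn}$ is of order $(l+1)^2$ for every mode. As $m\to\infty$, the ratio $\rho_{mn}/m^2$ tends to $1$ if and only if $n/m\to0$. Hence the factor $1/\sqrt2$ in (\ref{quad}) cannot be replaced by a number greater than $1$.

The form of (\ref{main}) has a simple interpretation. The potential in (\ref{sph}) is
\begin{equation}
\frac{m^2}{1-x^2}-\alpha x^2=m^2+(m^2-\alpha)x^2+\frac{m^2x^4}{1-x^2}.\label{pot}
\end{equation}
It turns from a single well into a double well at $\alpha=m^2$. Result 1 says that no singularity, in any complex direction, comes essentially earlier than this change.

\medskip
\noindent\textbf{Result 2.} \emph{For $|\alpha|<\rho_{m0}$ the series (\ref{Wseries}) converges to the exact super-potential, uniformly in $\theta$. For all but finitely many $\theta\in(0,\pi)$ its radius of convergence is exactly $\rho_{m0}$.}

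\medskip
The proof is in appendix 1. The point is that a zero of $\Theta_0$ would be a pole of $W$, and such a zero never reaches the real interval. Some exceptional $\theta$ must be allowed, since every $W_q$ vanishes at $\theta=\pi/2$.

\medskip
\noindent\textbf{Result 3.} \emph{For every $m\ge0$,}
\begin{equation}
R_m:=\frac{(2m+3)(2m+5)}{4\sqrt2}\ \le\ \rho_{m0}\ \le\ \frac{(2m+3)^2(2m+5)}{m+1},\label{ground}
\end{equation}
\emph{and for every $q\ge1$,}
\begin{equation}
|W_q(\theta)|\le\frac{|\sin2\theta|}{(2m+3)\,R_m^{\,q-1}}.\label{Wq}
\end{equation}

These estimates are obtained at the ends of appendices 2 and 4. Integrate (\ref{Wq}) and use the symmetry $\theta\to\pi-\theta$. For $|\alpha|<R_m$ and any order $N$, the suitably normalized ground eigenfunction is then
\[
\Theta_0=\sin^m\theta\,\exp\left[-\sum_{q=1}^N\alpha^q\int_0^\theta W_q\,d\theta+\varepsilon_N\right],\qquad
|\varepsilon_N|\le\frac{|\alpha|\sin^2\theta}{2m+3}\,\frac{(|\alpha|/R_m)^N}{1-|\alpha|/R_m}.
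\]
For $N=2$ this is the formula of \cite{TZ}, with an explicit bound in place of its $O(\alpha^3)$.

For comparison, the first branch points for $m=0$ and $m=1$ in \cite{barrowes} have $|\alpha|\approx10.1$ and $20.8$. They lie in the intervals $[2.65,45]$ and $[6.18,87.5]$ given by (\ref{ground}).

In conclusion, the terms $W_q$ do become small, at least geometrically, but the super-potential is not entire in $\alpha$ for any $m$. Its radius of convergence exceeds $m^2-\frac14$ by a quantity of exact order $(m+1)^{4/3}$. The best constants in (\ref{main}) and (\ref{quad}) are not determined here. In particular, $c$ comes from a compactness argument and we give no numerical value for it.

\section*{Appendix 1: The zeros on the real interval and the radius of $W$}

Write $n=2k+p$ with $p\in\{0,1\}$. We work with functions of the fixed parity $(-1)^p$. Put
\[
t=x^2,\qquad \Theta=(1-x^2)^{m/2}x^p\,u(t),\qquad a=p+\tfrac12,\qquad b=m+1 .
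\]
With $\lambda=E-(m+p)(m+p+1)$ and $w=t^{a-1}(1-t)^{b-1}$, eq.~(\ref{sph}) becomes
\begin{equation}
4\left[t^a(1-t)^bu'\right]'+(\lambda+\alpha t)\,w\,u=0.\label{ueq}
\end{equation}
We call $(\alpha,E)$ an eigenpair if $E$ is an eigenvalue of this parity. Then $u$ is entire. By the indicial equations it vanishes at neither $0$ nor $1$, so all its zeros are simple. We normalize $u(0)=1$. At $\alpha=0$, $E=l(l+1)$, the function $u$ is a Jacobi polynomial of degree $k$, with all zeros in $(0,1)$.

The solution regular at $t=0$ is analytic in $(\alpha,E)$ along any path that avoids the singular points. By the maximum principle, $u$ therefore depends continuously on the eigenpair, locally uniformly in $t$. It depends analytically on $\alpha$ along an analytic branch $E(\alpha)$.

The perturbation $\alpha x^2$ is bounded and the unperturbed gaps tend to infinity. So for each $R$ there are arbitrarily large circles in the $E$-plane that meet no eigenvalue for $|\alpha|\le R$. The eigenvalues inside such a circle are the roots of a monic polynomial with coefficients analytic in $\alpha$ \cite[Ch.~VII]{kato}. Hence $E_n$ has only algebraic singularities and remains an eigenvalue under continuation. For real $\alpha$ all eigenvalues are real and simple, so their order is preserved along the real axis.

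\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\Omega$ be the disc $|\alpha|<R$ or its part $\im\alpha\ge0$. Let $\Gamma$ be an open and closed subset of the set of eigenpairs with $\alpha\in\Omega$. If $(0,l(l+1))$ belongs to $\Gamma$ and is its only point with $\alpha=0$, then $\rho_{mn}\ge R$.}

\medskip
\noindent\emph{Proof.} Take the above polynomial for a circle enclosing $l(l+1)$. The number of its roots that belong to $\Gamma$, counted with multiplicity, is locally constant on $\Omega$, so it equals one. This simple root is analytic in $\alpha$ and continues $E_n$. In the case of the half disc it is real on the diameter and extends by reflection. $\Box$

\medskip
\noindent\textbf{Lemma 2.} \emph{For an eigenpair with $\im\alpha>0$ one has $\im E<0$. The function $u$ has no zero in $[0,1]$, and $\im(u'/u)>0$ on $(0,1)$.}

\medskip
\noindent\emph{Proof.} The function $j=4t^a(1-t)^b\im(\bar uu')$ vanishes at $0$ and $1$. By (\ref{ueq}),
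\[
j'=-(\im E+t\im\alpha)\,w\,|u|^2 .
\]
The increasing function $\im E+t\im\alpha$ must therefore change sign in $(0,1)$. Thus $\im E<0$, and $j$ first increases and then decreases. Hence $j>0$ on $(0,1)$. $\Box$

\medskip
Now we prove Result 2. For the ground state,
\begin{equation}
W-W_0=\sin2\theta\ \frac{u'(t)}{u(t)},\qquad t=\cos^2\theta.\label{Wu}
\end{equation}
Let $|\alpha|<\rho_{m0}$. If $\alpha$ is real, $u$ has no zero in $[0,1]$ because the ground state has no node. If $\alpha$ is not real, the same holds by Lemma 2 and complex conjugation. So (\ref{Wu}) is analytic in $\alpha$ and jointly continuous for $0\le\theta\le\pi$. Cauchy's estimates give the uniform convergence. The Taylor coefficients are bounded and satisfy the Riccati equation order by order, so they are the $W_q$.

By appendix 4, $\rho_{m0}$ is finite. Hence $E_0$ has a branch point $\alpha_*$ with $|\alpha_*|=\rho_{m0}$, and $\alpha_*$ is not real. Continuation around $\alpha_*$ takes $E_0,u$ to a different branch $\tilde E,\tilde u$. Both have the same limit $E_*,u_*$ at $\alpha_*$.

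Suppose that the series has a larger radius at a point $t_0=\cos^2\theta\in(0,1)$. Then $u'/u=\tilde u'/\tilde u$ at $t_0$, and (\ref{ueq}) gives
\[
(E_0-\tilde E)\int_0^{t_0}wu\tilde u\,dt=0 .
\]
The same identity always holds with upper limit $1$. Divide by $E_0-\tilde E$ and let $\alpha\to\alpha_*$. It follows that $\Phi(t)=\int_0^twu_*^2\,dt$ vanishes at $t_0$ and at $1$. But $\Phi$ is analytic on $(0,1)$, with $\Phi\sim t^a/a$ near $0$ and $\Phi\sim-u_*(1)^2(1-t)^b/b$ near $1$. So only finitely many $t_0$ are possible. This proves Result 2.

\section*{Appendix 2: The explicit quadratic lower bound}

Here we use the variable $s=2t-1=\cos2\theta$, and primes denote $d/ds$. Eq.~(\ref{ueq}) reads
\begin{equation}
u''+\left(\frac a{s+1}+\frac b{s-1}\right)u'+\frac{\lambda+\alpha(1+s)/2}{4(1-s^2)}\,u=0.\label{seq}
\end{equation}
Put $L=a+b+2k=l+\frac32$, and choose $R>0$ with
\begin{equation}
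R\le\frac{L(L+1)}{\sqrt2},\qquad\text{and also}\quad R\le L(L-2)\ \text{ if }k\ge1.\label{Rcond}
\end{equation}
We shall prove $\rho_{mn}\ge R$. The value $R=(l+\frac12)^2/\sqrt2$ is allowed, because $L(L-2)=(l+\frac12)^2-1$ and $k\ge1$ implies $l\ge2$. So (\ref{quad}) will follow.

For $f=\sum f_js^j$ define $\|f\|=\sum|f_j|2^{j/2}$. This norm is submultiplicative. Put $X=R/(4L)$. Let $\Gamma$ be the set of eigenpairs with $|\alpha|<R$ that have the following two properties:
\begin{enumerate}
\item $u$ has exactly $k$ zeros $s_1,\dots,s_k$ in $|s|\le\sqrt2$, and all of them satisfy $|s_j|\le1$.
\item The function $y=u'/u-\sum_j(s-s_j)^{-1}$ satisfies $\|y\|\le X$.
\end{enumerate}
At $\alpha=0$ these properties select exactly the level $l$, for which $y=0$.

The set $\Gamma$ is closed. Indeed, the $k$ zeros stay in the closed unit disc under a limit, and $\|y\|\le X$ persists by Fatou's lemma. The limit $y$ is then bounded in $|s|<\sqrt2$, so $u$ has no further zero in $|s|\le\sqrt2$. To see that $\Gamma$ is open, it is enough to prove that $\|y\|<X$ and $|s_j|<1$ at every point of $\Gamma$.

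\medskip
\noindent\emph{The equation for $y$.} Let $\nu$ be the measure with mass $a$ at $-1$, mass $b$ at $1$, and mass $2$ at each $s_j$. Its total mass is $L$. Substituting $u'/u=y+\sum(s-s_j)^{-1}$ in (\ref{seq}) gives
\[
y'+y^2+y\int\frac{d\nu(\zeta)}{s-\zeta}+V(s)=0 .
\]
Here $V$ is rational, has no pole in $|s|>1$, and equals $-\alpha/(8s)+O(s^{-2})$ at infinity. Multiply by $s$, expand in $1<|s|<\sqrt2$, and keep the nonnegative powers. The eigenvalue drops out, and one is left with
\begin{equation}
Ay=\frac\alpha8-sy^2,\qquad A=s\frac d{ds}+\int(1-\zeta B)^{-1}d\nu(\zeta),\label{Aeq}
\end{equation}
where $Bf=(f-f(0))/s$. The inverses exist because $\|B\|=1/\sqrt2$ and $|\zeta|\le1$.

\medskip
\noindent\emph{The inverse of $A$.} Write $\langle f,h\rangle=\sum f_j\bar h_j$ and $|f|_2^2=\langle f,f\rangle$. If $\|f\|<\infty$ and $h=(1-\zeta B)^{-1}f$, then
\[
2\re\langle h,f\rangle-|f|_2^2=|h|_2^2-|\zeta Bh|_2^2\ge0 .
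\]
Therefore
\begin{equation}
\re\langle Af,f\rangle\ge\sum_j\left(j+\frac L2\right)|f_j|^2,\label{accr}
\end{equation}
and $A$ is injective on series of finite norm.

On polynomials $A$ is triangular, with diagonal entries $L+j$. So $e_j=A^{-1}s^j$ is a polynomial of degree $j$ with leading coefficient $d=1/(L+j)$. In particular $e_0=1/L$. Let $\sigma^2$ be the sum of the squared moduli of the other coefficients of $e_j$. With $f=e_j$, (\ref{accr}) gives
\[
d\ge jd^2+\frac L2\left(d^2+\sigma^2\right).
\]
Since $d-jd^2=Ld^2$, this means $\sigma\le d$. By the Cauchy--Schwarz inequality,
\[
\|e_j\|\le d\,2^{j/2}+\sigma\,(2^j-1)^{1/2}\le\frac{2\cdot2^{j/2}}{L+j}.
\]
Thus (\ref{Aeq}) can be inverted term by term. The series $sy^2$ has no constant term, so
\[
\|y\|\le\frac{|\alpha|}{8L}+\frac{2\sqrt2}{L+1}\|y\|^2<\frac X2+\frac{R}{\sqrt2\,L(L+1)}\,X\le X .
\]

\noindent\emph{The zeros.} Let $k\ge1$. Evaluating (\ref{seq}) at $s_j$ gives the Stieltjes relation
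\[
-2y(s_j)=\frac a{s_j+1}+\frac b{s_j-1}+\sum_{i\ne j}\frac2{s_j-s_i}.
\]
Suppose $|s_j|=1$. Then $\re[s_j/(s_j-\zeta)]\ge\frac12$ for every $\zeta\ne s_j$ in the closed unit disc. Multiplying the relation by $s_j$ and taking real parts, we get $|y(s_j)|\ge(L-2)/4\ge X$. This contradicts $\|y\|<X$.

So $\Gamma$ is open, and Lemma 1 gives $\rho_{mn}\ge R$.

\medskip
For the ground state $k=0$, and (\ref{Rcond}) allows $R=R_m$. This is the lower bound in (\ref{ground}). Eq.~(\ref{Wu}) becomes $W-W_0=2y\sin2\theta$. Hence, for $|\alpha|<R_m$,
\[
|W-W_0|\le2X|\sin2\theta|=\frac{R_m|\sin2\theta|}{2m+3},
\]
and Cauchy's estimate gives (\ref{Wq}).

As a check, two iterations of (\ref{Aeq}) give
\[
y=\frac{\alpha}{8L}-\left(\frac\alpha{8L}\right)^2\frac{s-(b-a)/L}{L+1}+O(\alpha^3),
\]
which reproduces $W_1$ and $W_2$ in (\ref{first}) and (\ref{second}).

\section*{Appendix 3: The lower bound beyond $m^2-\frac14$}

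Let $m\ge1$ and put
\[
M=m^2-\tfrac14,\qquad g=E-m^2-\tfrac12,\qquad D=\alpha-M .
\]
In this appendix $c,C,C_1,C_2$ are positive absolute constants, and $c,C$ may change from line to line. We apply Lemma 1 to the half disc
\[
\Omega:\quad|\alpha|<(1+\tau)M,\quad\im\alpha\ge0,
\]
where $\tau>0$ is chosen at the end. The level will be labelled by the number of zeros of $u$ in a lens over $[0,1]$.

\medskip
\noindent\emph{An identity on circular arcs.} Put $e^\xi=t/(1-t)$ and $\psi=t^{-1/4}\Theta$. Since $d/d\xi=\frac12x(1-x^2)\,d/dx$, eq.~(\ref{sph}) becomes
\[
4\psi_{\xi\xi}+\left\{t\left[(E+\alpha t)(1-t)-m^2\right]-\tfrac14(1-t)(1+3t)\right\}\psi=0 .
\]
This can be written
\begin{equation}
4\psi_{\xi\xi}+\left(U-\tfrac14\right)\psi=0,\label{xi}
\end{equation}
with
\[
U=t(1-t)(g+\alpha t)-Mt^2=t(1-t)(g+Dt)-Mt^3 .
\]
For $0<\varphi<\pi/2$, the line $\im\xi=\varphi$ is a circular arc from $t=0$ to $t=1$:
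\[
t=\frac{\sin\beta}{\sin\varphi}\,e^{i(\varphi-\beta)},\qquad1-t=\frac{\sin(\varphi-\beta)}{\sin\varphi}\,e^{-i\beta},\qquad0<\beta<\varphi .
\]
On this arc $\im U=|t(1-t)|\,I(\beta)$, where
\begin{gather}
I=\im\left(ge^{i(\varphi-2\beta)}\right)-J,\qquad J=K\sin\beta,\label{I}\\
K=2M\cos(\varphi-\beta)-\frac{\im\left(\alpha e^{i(2\varphi-3\beta)}\right)}{\sin\varphi}.\label{K}
\end{gather}
Along the line, $\im(\bar\psi\psi_\xi)$ has the derivative $-\frac14|\psi|^2\im U$. It tends to zero at both ends. At $t=0$ this follows from $|\psi|^2=O(|t|^{-1/2})$ and $\psi_\xi/\psi=(2p-1)/4+O(t)$. At $t=1$ both $\psi$ and $\psi_\xi$ vanish. As in Lemma 2, we obtain two facts for every eigenpair and every $\varphi$.

\medskip
(F1) Either $I$ vanishes identically, or it takes both signs on $(0,\varphi)$.

(F2) If $I$ is positive before some point and negative after it, then $u$ has no zero on the closed arc.

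\medskip
\noindent\emph{Choice of the arc.} First take $\varphi=\pi/4$. Then
\[
K=\sqrt2\left[M(\cos\beta+\sin\beta)-\re\left(\alpha e^{-3i\beta}\right)\right].
\]
The derivative of $e^{-3i\beta}\sin\beta$ has modulus $(1+8\sin^2\beta)^{1/2}\le1+4\sin^2\beta$. For $|\alpha|\le M$ this gives
\begin{align*}
K&\ge\sqrt2M(\cos\beta+\sin\beta-1),\\
J'&\ge\sqrt2M(\cos2\beta+\sin2\beta-1-4\sin^2\beta),\\
J'+2J&\ge\sqrt2M\sin\beta\,(4\cos\beta-4\sin\beta-2).
\end{align*}
The first bound is positive on $(0,\pi/4]$ and the last is positive on $(0,\pi/8]$. At $\beta=0$ both $K$ and $J'+2J$ equal $\sqrt2(M-\re\alpha)$, which is positive unless $\alpha=M$. At $\alpha=M$,
\[
K/\cos\beta=\sqrt2M(\tan\beta+4\sin^2\beta),
\]
and the derivative of this function is at least $\sqrt2M$.

Now $K/M$ is a smooth function of $\alpha/M$, $\varphi$ and $\beta$ alone. By continuity there is an absolute $\eta\in(0,\pi/12)$ with the following property.

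\medskip
(A) If $|D|\le\eta M$ and $|\varphi-\pi/4|\le\eta$, then $(K/\cos\beta)'\ge M$ on $[0,\varphi]$.

\medskip
\noindent On the compact set $|\alpha/M|\le1$, $|\alpha/M-1|\ge\eta$, the positivity found above is strict, including the end points in $\beta$. So we can fix absolute constants $\varphi\in(\pi/4,\pi/4+\eta)$ and $\tau_0\in(0,1)$ with a second property.

\medskip
(B) If $|D|\ge\eta M$ and $|\alpha|\le(1+\tau_0)M$, then $K>0$ on $[0,\varphi]$ and $J'+2J\cot\varphi>0$ on $[0,\varphi/2]$.

\medskip
\noindent From now on $\varphi$ has this value, so that $\pi/4<\varphi<\pi/3$, and $\tau\le\tau_0$.

Let $\Lambda$ be the closed lens between $[0,1]$ and the arc. For eigenpairs over $\Omega$, Lemma 2 allows us to write $g=|g|e^{-i\delta}$ with $0\le\delta\le\pi$. If $g=0$ we set $\delta=\varphi$. Define $\Gamma$ by the conditions
\[
\delta\le\varphi,\qquad u\text{ has exactly }k\text{ zeros in }\Lambda .
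\]
At $\alpha=0$ every level has $g>0$, so these conditions select exactly the level $l$.

\medskip
\noindent\emph{There is no zero on the arc when $\delta\le\varphi$.} By (\ref{I}), $I=|g|\sin(\varphi-\delta-2\beta)-J$. If $|D|\le\eta M$, then
\[
\frac I{\sin2\beta}=|g|\left[\sin(\varphi-\delta)\cot2\beta-\cos(\varphi-\delta)\right]-\frac K{2\cos\beta}
\]
is strictly decreasing by (A). So (F1) and (F2) apply.

If $|D|\ge\eta M$, then (B) gives $I<0$ for all $\beta\in(0,\varphi)$ with $\beta\ge(\varphi-\delta)/2$. By (F1) this forces $\delta<\varphi$, and so $I(0)>0$. At any zero of $I$ we have $\beta<(\varphi-\delta)/2$ and
\[
I'=-2J\cot(\varphi-\delta-2\beta)-J'\le-2J\cot\varphi-J'<0 .
\]
Hence there is exactly one zero, and (F2) applies again.

\medskip
\noindent\emph{The set $\Gamma$ is closed.} The condition $\delta\le\varphi$ is closed. We claim that the number of zeros in $\Lambda$ is constant near any eigenpair that satisfies it.

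If $\im\alpha>0$, the whole boundary of $\Lambda$ is free of zeros, and the claim follows from Rouch\'e's theorem. If $\alpha$ is real, we must also check that a simple zero $t_j\in(0,1)$ cannot move below the axis. For nearby real $\alpha$ it stays real. For nearby $\alpha$ with $\im\alpha>0$ it is not real, and at $t=\re t_j$ we have
\[
\im(u'/u)=1/\im t_j+O(1).
\]
Lemma 2 then forces $\im t_j>0$. This proves the claim.

So $\Gamma$ is closed. It is also open, provided that $\delta=\varphi$ never occurs on $\Gamma$.

\medskip
\noindent\emph{Exclusion of $\delta=\varphi$.} Suppose that a point of $\Gamma$ has $\delta=\varphi$. We have seen that then $|D|<\eta M$. We show in four steps that
\begin{equation}
(n+1)^2\le C_2M\tau^3.\label{contra}
\end{equation}

\emph{Step 1: $D$ and $g$ are small.} Here $I=-|g|\sin2\beta-K\sin\beta$. By (F1) and (A) we must have $K(0)<0$. By (\ref{K}) this means $\im(De^{2i\varphi})>0$. Since $\cos2\varphi<0$, we get
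\[
0\le\im D<|\tan2\varphi|\,\re D .
\]
Also $\re D<\tau M$ in $\Omega$.

Next use the arc of angle $\pi/4$. There (A) gives $K/\cos\beta\ge M(\beta-\sqrt2\tau)$. By (F1), its function $I$ is nonnegative at some $\beta\in(0,\pi/4)$. At that point
\[
|g|\sin\left(\varphi-\tfrac\pi4\right)\le|g|\sin\left(\varphi-\tfrac\pi4+2\beta\right)\le M(\sqrt2\tau-\beta)\sin\beta\cos\beta\le\tfrac12M\tau^2 .
\]
Together these estimates give
\begin{equation}
|D|\le CM\tau,\qquad|g|\le CM\tau^2.\label{small}
\end{equation}

\emph{Step 2: $M\tau^3\ge c$.} Since $\Theta(\pm1)=0$, for every $\kappa>0$ we have
\[
\int_{-1}^1\left[(1-x^2)|\Theta'|^2+\frac{\kappa^2x^2}{1-x^2}|\Theta|^2\right]dx\ge-\kappa\int_{-1}^1x\left(|\Theta|^2\right)'dx=\kappa\int_{-1}^1|\Theta|^2dx .
\]
Multiply (\ref{sph}) by $\bar\Theta$, integrate, and take the real part. With (\ref{pot}) and $\re\alpha\le m^2+\tau M$ this gives
\[
\re g\ge\kappa-\frac12+\inf_{0\le t<1}\frac{m^2t^2-(\kappa^2+\tau M)t}{1-t}.
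\]
Take $\kappa=\frac23m^{2/3}$, and suppose first that $\tau M\le m^{4/3}/18$. Then $\kappa^2+\tau M\le m^{4/3}/2$. The numerator is at least $-m^{2/3}/16$, and it is negative only for $t<\frac12$. Hence
\[
\re g\ge\left(\tfrac23-\tfrac18\right)m^{2/3}-\tfrac12\ge\tfrac1{24}m^{2/3},
\]
and (\ref{small}) gives $M\tau^3\ge c$. If instead $\tau M>m^{4/3}/18$, this conclusion is immediate.

\emph{Step 3: the zeros in $\Lambda$ satisfy $|t|\le C_1\tau$.} Let $\xi_0$ correspond to such a zero, so that $0\le\im\xi_0\le\varphi$. On the horizontal ray from $\xi_0$ to the right, $|t|$ increases, $|1-t|\le1$ and $0\le\arg t\le\varphi$. Multiply (\ref{xi}) by $\bar\psi$ and integrate along the ray:
\[
\int\left\{4|\psi_\xi|^2+\left[\tfrac14+Mt^3-t(1-t)(g+Dt)\right]|\psi|^2\right\}d\xi=0 .
\]
Multiply by $e^{-3i\varphi/2}$ and take the real part. Since $\cos(3\varphi/2)>0$, some point of the ray must satisfy
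\[
M|t|^2\cos(3\varphi/2)\le|g|+|D||t| .
\]
By (\ref{small}), $|t|\le C_1\tau$ at that point, and hence also at $\xi_0$. The constant $C_1$ depends only on $\varphi$. We may therefore assume that $\tau_0$ was chosen with $2C_1\tau_0\le\frac12$.

\emph{Step 4: counting the zeros.} The function $v=(1-x^2)^{1/2}\Theta$ satisfies $v_{xx}+Qv=0$, where
\[
Q=\frac{(g+\frac34+Dt)(1-t)-Mt^2+\frac34}{(1-t)^2}.
\]
On the disc $|t|\le2C_1\tau$, eq.~(\ref{small}) and step 2 give $|Q|\le\omega^2$ with $\omega^2=CM\tau^2$. Write $v=x^pf(t)$, so that $f=(1-t)^{(m+1)/2}u$ and $f(0)=1$. Integration along rays from $x=0$ bounds $|v|$ by $\cosh(\omega|x|)$ if $p=0$, and by $\omega^{-1}\sinh(\omega|x|)$ if $p=1$. In both cases
\[
\log|f|\le\omega|x|\le C(M\tau^3)^{1/2}
\]
on the disc. By step 3, $f$ has at least $k$ zeros in the concentric disc of half the radius. Jensen's formula gives $k\log2\le C(M\tau^3)^{1/2}$. Together with step 2 and $n+1\le2k+2$, this proves (\ref{contra}).

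\medskip
\noindent\emph{End of the proof.} Choose
\[
\tau=\min\left\{\tau_0,\ \left(\frac{(n+1)^2}{2C_2M}\right)^{1/3}\right\}.
\]
Then (\ref{contra}) is false. So $\Gamma$ is open, and Lemma 1 gives $\rho_{mn}\ge M+\tau M$.

If $l<2m$, then $m\ge1$ and $M\ge(l+1)^2/12$. Since $n\le l$, it follows that $\tau M\ge c(n+1)^{2/3}(l+1)^{4/3}$. If $l\ge2m$, which includes the case $m=0$, then (\ref{quad}) gives
\[
\rho_{mn}-\left(m^2-\tfrac14\right)\ge\left(\tfrac1{\sqrt2}-\tfrac14\right)\left(l+\tfrac12\right)^2\ge c(n+1)^{2/3}(l+1)^{4/3}.
\]
This proves the lower bound in (\ref{main}).

\section*{Appendix 4: The upper bounds}

Let $F$ be analytic in $|z|<1$, with $F(0)=0$ and $\im F(z)\,\im z\ge0$. Then \cite{rog}
\[
P(z)=\frac{1-z^2}{z}F(z)\qquad\text{satisfies}\qquad\re P\ge0 .
\]
Indeed, for $r<1$ the real part of $(1-z^2)F(rz)/z$ on $|z|=1$ is $2\im z\,\im F(rz)\ge0$, and one lets $r\to1$. The function $P$ is real on the real axis, and Harnack's inequality gives $P(\frac13)\le2P(0)\le4P(-\frac13)$. Carath\'eodory's inequality gives $|P'(0)|\le2P(0)$. In terms of $F$ these read
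\begin{equation}
F(\tfrac13)+4F(-\tfrac13)\le0,\qquad\tfrac12|F''(0)|\le2F'(0).\label{typ}
\end{equation}

If $\rho_{mn}\le m^2$, the upper bound in (\ref{main}) is trivial. Otherwise take any $d>0$ with $m^2+3d\le\rho_{mn}$. By Lemma 2, (\ref{typ}) applies to $F(z)=E_n(m^2)-E_n(m^2+3dz)$. Also $E_n(m^2)\ge m^2$ by (\ref{pot}). Hence
\begin{equation}
5m^2\le5E_n(m^2)\le E_n(m^2+d)+4E_n(m^2-d).\label{three}
\end{equation}

Only real values of $\alpha$ occur here, so the min--max principle applies. As trial functions take the first $n+1$ Dirichlet sine functions on a subinterval of length $h\le\frac16$. Then $E_n$ is at most $\pi^2(n+1)^2/h^2$ plus the maximum of (\ref{pot}) on the subinterval. The intervals $[2h,3h]$ and $[-h/2,h/2]$ give, respectively,
\begin{align*}
E_n(m^2+d)&\le m^2+\frac{\pi^2(n+1)^2}{h^2}-4dh^2+108\,m^2h^4,\\
E_n(m^2-d)&\le m^2+\frac{\pi^2(n+1)^2}{h^2}+\frac{dh^2}4+\frac{m^2h^4}4 .
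\end{align*}
Inserting these in (\ref{three}) bounds $3d$, and therefore
\[
\rho_{mn}\le m^2+\frac{5\pi^2(n+1)^2}{h^4}+109\,m^2h^2\qquad\text{for every }0<h\le\tfrac16 .
\]
The choice $h=\frac16[(n+1)/(l+1)]^{1/3}$ gives the upper bound in (\ref{main}).

Finally, apply the second inequality of (\ref{typ}) to $F(z)=E_0(0)-E_0(\rho_{m0}z)$. It gives $\rho_{m0}\le2|E_{01}/E_{02}|$. With (\ref{first}) and (\ref{second}), this is the upper bound in (\ref{ground}).

\end{document}
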